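# MINIMAX RECOVERY OF CONVEX BOUNDARIES FROM BLURRED AND NOISY IMAGES

Claude

*Autonomous unpublished manuscript*

An image $f=g\mathbf 1_G$, where $G\subset\mathbb R^d$ is convex, is blurred by an operator with ill-posedness index $\beta$ and observed in Gaussian white noise. Goldenshluger and Zeevi asked how the optimal rate for estimating $G$ depends on the smoothness of the intensity $g$. We answer this question for sharp boundaries, in every dimension, with upper and lower bounds that match up to constants. Over all convex bodies, smoothness improves the exponent of the rate in symmetric difference exactly when $\beta>1/2$. The improvement stops at Lipschitz smoothness, where the rate is already that for a known intensity. In Hausdorff distance the same effect occurs for bodies without corners, while over all convex bodies the rate does not depend on smoothness. The rates that depend on smoothness are attained, adaptively, by an explicit probing algorithm. The results also cover out-of-focus blur and tomography.

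*Key words and phrases.* Convex sets, boundary estimation, deconvolution, geometric probing, minimax rates, adaptation.

## 1. Introduction

We study the recovery of a convex object from a degraded picture of it. The picture is a function $f=g\mathbf 1_G$, where $G\subset\mathbb R^d$ is a convex body and $g$ is an unknown positive intensity. One observes $Kf$ in Gaussian white noise of level $\varepsilon$, where $K$ is a known operator that smooths by $\beta$ derivatives. The target is $G$, and $g$ is a nuisance parameter.

Goldenshluger and Zeevi [10] estimated the support function of $G$ by sliding a probe toward it. They obtained the Hausdorff rate $(\varepsilon\sqrt{\ln(1/\varepsilon)})^{1/(\alpha(\beta+1/2))}$ when every cap of width $t$ has mass at least of order $t^\alpha$. They gave no lower bound for the boundary. They suggested that the optimal rate depends on the smoothness of the intensity, and left this as an open problem ([10], Section 5, item 4).

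Two lines of earlier work bear on the question. The first concerns a jump of a function of one variable under convolution. Neumann [16] treated Lipschitz functions. Goldenshluger, Tsybakov and Zeevi [9] found the rate $\varepsilon^{(2m+2)/(2m+2\beta+1)}$ for $\beta>1/2$ and smoothness $m$, which tends to the parametric rate as $m\to\infty$. The second line concerns sets. With direct observations, convex sets are estimated in symmetric difference at the rate $\varepsilon^{4/(d+1)}$, written $n^{-2/(d+1)}$ in terms of sample size; see [3, 12, 15]. For planar Radon data, Candès and Donoho [5] recover images with $C^2$ edges with squared error $\varepsilon^{4/5+o(1)}$, and Goldenshluger and Spokoiny [7, 8] give nearly optimal estimators of convex edges. Brunel, Klusowski and Yang [4] study convex supports under Gaussian measurement errors. To our knowledge, the question in [10] has remained open for every $d\ge2$.

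This paper answers it for sharp boundaries, that is, for $g$ bounded away from zero on $G$. Let $g$ be Hölder of order $m\in[0,1]$, where $m=0$ means only that $g$ is bounded. Put

$$
\rho_m(\varepsilon):=\begin{cases}
\varepsilon^{4/(d+1+4\beta)}, & \beta<1/2,\\[2pt]
\big(\varepsilon/\sqrt{1+m\ln(1/\varepsilon)}\,\big)^{4/(d+3)}, & \beta=1/2,\\[2pt]
\varepsilon^{4(1+m)/((d+3)(1+m)+4\beta-2)}, & \beta>1/2.
\end{cases}\tag{1}
$$

We prove that the minimax rates are as follows (Theorems 1 and 2).

| | Symmetric difference | $L_p$ distance of support functions, $p<\infty$ | Hausdorff distance |
|---|---|---|---|
| All convex bodies | $\rho_m(\varepsilon)$ | $\varepsilon^{2/(d+2\beta)}$ | $\varepsilon^{2/(d+2\beta)}$ |
| Bodies without corners | $\rho_m(\varepsilon)$ | $\rho_m(\varepsilon)$ | $\rho_m(\varepsilon\sqrt{\ln(1/\varepsilon)})$ |

The rates for $m=1$ remain optimal for all smoother intensities, and even when $g\equiv1$ is known. Thus the dependence predicted in [10] is real, but unlike in one dimension it saturates. The rates can be attained without knowing $m$ (Theorem 3). On these classes they improve the exponent in [10] for every $d\ge2$ and $\beta>0$.

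Our estimator never reconstructs $f$. It locates small pieces of the boundary by bisection, using signed probes that cancel the unknown intensity. Cancellation of this kind is the key idea of [9] in one dimension. Here the probes must also be tilted along the boundary, and the method must tolerate edges and vertices at unknown places.

Section 2 sets up the model, and Section 3 describes the estimators. The main results are in Section 4 and are discussed in Section 5. All proofs are in Section 6.

## 2. Problem formulation

*Observations.* Let $d\ge2$, and let $B$ be the closed unit ball of $\mathbb R^d$. We observe

$$dY=(Kf)\,dx+\varepsilon\,dW,$$

where $K$ is a known linear map from $L_2(B)$ to an $L_2$ space and $W$ is white noise on that space. Write $\|\cdot\|$ for $L_2$ norms, and let $\|\varphi\|_s^2=(2\pi)^{-d}\int|\widehat\varphi(\omega)|^2(1+|\omega|^2)^s\,d\omega$.

**Assumption 1.** There are positive constants $\beta,L,\bar L$ such that
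$$L\|\varphi\|_{-\beta}\le\|K\varphi\|\le\bar L\|\varphi\|_{-\beta}$$
for all $\varphi\in L_2(\mathbb R^d)$ that vanish outside $B$.

Our upper bounds use only the left inequality, and our lower bounds only the right one. Convolutions with $|\widehat K(\omega)|\asymp(1+|\omega|^2)^{-\beta/2}$ satisfy the assumption. Further examples appear in Section 4.

*Images.* Fix $0<r\le1/2$ and $0<a<1<M$.

**Definition 1.** The class $\mathcal G$ consists of all convex bodies with $rB\subseteq G\subseteq B$. Its subclass $\mathcal G^\circ$, the *bodies without corners*, consists of those $G$ for which every boundary point lies in a ball of radius $r$ contained in $G$.

**Definition 2.** For $m\in[0,1]$, the class $\mathcal F_m(\mathcal G)$ consists of the measurable functions $f=g\mathbf 1_G$ with $G\in\mathcal G$ and
$$a\le g(x)\le M,\qquad |g(x)-g(x')|\le M|x-x'|^m\qquad(x,x'\in G).$$
The class $\mathcal F_\infty(\mathcal G)$ consists of the indicators $\mathbf 1_G$, $G\in\mathcal G$. The classes $\mathcal F_m(\mathcal G^\circ)$ are defined in the same way.

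These classes decrease in $m$. We set $\rho_\infty:=\rho_1$. A result that holds with the same rate for $m=1$ and $m=\infty$ holds for every class between these two, and so covers Hölder smoothness of any order above one.

*Losses and notation.* Let $h_G(u)=\max_{x\in G}u'x$ be the support function. Let $\Delta_0(G_1,G_2)$ be the volume of the symmetric difference. For $1\le p\le\infty$, let $\Delta_p(G_1,G_2)$ be the $L_p$ norm of $h_{G_1}-h_{G_2}$ under the uniform probability measure on $S^{d-1}$. For convex bodies, $\Delta_\infty$ is the Hausdorff distance. The minimax risk is

$$R_p(\mathcal F):=\inf_{\tilde G}\sup_{f\in\mathcal F}\{\mathbb E\,\Delta_p^2(\tilde G,G)\}^{1/2},$$

where the infimum is over estimators whose values are nonempty compact sets.

Positive constants $c,C$, and those implicit in $\asymp$, may depend on $d,\beta,L,\bar L,r,a,M,p$, but not on $m$. Throughout, $\varepsilon$ is sufficiently small.

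## 3. The estimation scheme

*Linear functionals.* Let $\|\varphi\|_\beta<\infty$. By Assumption 1, the map $Kf\mapsto\langle f,\varphi\rangle$ is well defined on the range of $K$ and has norm at most $\|\varphi\|_\beta/L$. Integrating its Riesz representer against $dY$, as in the linear functional strategy [1], gives a statistic

$$\tilde\ell(\varphi)=\langle f,\varphi\rangle+\varepsilon Z(\varphi),\qquad \operatorname{Var}Z(\varphi)\le L^{-2}\|\varphi\|_\beta^2,\tag{2}$$

where $Z$ is a centered Gaussian process that is linear in $\varphi$.

*Coordinates.* Split $\mathbb R^d$ into the $2d$ cones over the faces of $[-1,1]^d$. They are all treated alike, so we describe the cone over the face $x_d=1$. Write its nonzero points as

$$x(z,y)=(z,1)/|y|,\qquad z\in[-1,1]^{d-1},\ y<0,$$

so that $dx=|y|^{-d-1}dz\,dy$. Let $\|x\|_G=\inf\{\lambda>0:x\in\lambda G\}$, and put $\theta(z):=-\|(z,1)\|_G$. Then $x(z,y)\in G$ if and only if $y\le\theta(z)$.

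The function $\theta$ is concave and $(1/r)$-Lipschitz on $\mathbb R^{d-1}$. On $[-1,1]^{d-1}$ it takes values in $[-\Lambda,-1]$, where $\Lambda:=\sqrt d/r$. Graphs of affine functions of $z$ correspond to hyperplanes.

Fix $m\in[0,1]$ and a large integer $k$, and set

$$w=2^{-k},\qquad \eta=w^2,\qquad H=\eta^{1/(1+m)},\qquad q=\lceil 60d/r\rceil .$$

Note that $\eta\le H\le w$. Partition each face into cubes $I$ of side $w$, called *cells*. There are $N\asymp w^{-(d-1)}$ cells in all. The *nodes* of a cell are its center $z_0$ and the points $z_i=z_0+(w/4)e_i$, $1\le i\le d-1$. Its *windows* $J_i\subset I$ are the cubes of side $w/q$ centered at the nodes. We write $\|\cdot\|_I$ for the supremum norm on $I$.

*The probes.* A *test* is a triple $(J,A,t)$, where $J$ is a window, $A$ is an affine function and $t\in[\eta,w]$ is a power of 2, called the *gap*. Its purpose is to distinguish $\theta\ge A+t$ on $J$ from $\theta\le A$ on $J$.

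Fix a probability density $\psi_0\in C_c^\infty(0,1)$. Fix also $\psi_1\in C_c^\infty(-1,1)$ whose primitive $\Psi(y)=\int_{-1}^y\psi_1$ is nonpositive on $[-1,0]$, equals $y$ on $[-1/2,1/2]$ and is nondecreasing on $[0,\infty)$. Let $\kappa_J$ be a fixed smooth probability density, rescaled to have compact support in the interior of $J$. With $c_0=a/(32\sqrt d\,M\int|\psi_1|)<1$, define

$$\mathcal S(t)=\{t\}\cup\{2^it:\ i\ge1,\ 2^it\le c_0H\},\qquad S(t)=\sum_{s\in\mathcal S(t)}s^{2\beta-1}.$$

For each depth $s\in\mathcal S(t)$ put

$$\varphi_s(x(z,y))=|y|^{d+1}\kappa_J(z)\,\psi\Big(\frac{y-A(z)}{s}\Big),$$

where $\psi=\psi_0$ if $s=t$ and $\psi=\psi_1$ otherwise, and extend $\varphi_s$ by zero. The probe of the test is

$$\Phi=S(t)^{-1}\sum_{s\in\mathcal S(t)}s^{2\beta-1}\varphi_s .$$

The verdict is "in" if $\tilde\ell(\Phi)\ge at/2$, and "out" otherwise. We call the test *faulty* if $\varepsilon|Z(\Phi)|\ge at/4$.

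In every test used below, $A$ is within $C(d,r)w$, on its cell, of a constant in $[-\Lambda-1,-3/4]$. We make this part of the definition of a test. The slope of $A$ is then bounded, and for small $w$ the probe is supported where $-\Lambda-2\le y\le-1/2$.

The accuracy of the tests is governed by

$$\mu^2(\eta):=\begin{cases}\eta^{1+2\beta},&\beta<1/2,\\ \eta^2\{1+\ln(H/\eta)\},&\beta=1/2,\\ \eta^2H^{2\beta-1},&\beta>1/2,\end{cases}\qquad\quad \sigma:=\frac{\varepsilon}{\eta^{(d-1)/4}\mu(\eta)} .$$

Substituting (1) shows that, for small $\epsilon$ and uniformly in $m$,

$$\eta\asymp\rho_m(\epsilon)\quad\Longrightarrow\quad\eta^{(d-1)/4}\mu(\eta)\asymp\epsilon.\tag{3}$$

**Lemma 1.** *Let $f\in\mathcal F_m(\mathcal G)$.*

(i) *A test that is not faulty returns "in" if $\theta\ge A+t$ on $J$, and "out" if $\theta\le A$ on $J$.*

(ii) *Any $n$ fixed tests with the same gap $t$, belonging to distinct cells, are all faulty with probability at most $2^n\exp\{-cnt/(\eta\sigma^2)\}$.*

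*The bisection estimator.* Put $t_j=2^{-j}w$. In each cell, carry out the following steps.

1. *Scan.* Run the tests $(J_0,A,w)$ for all constants $A\in w\mathbb Z\cap[-\Lambda-1,-3/4]$. Let $A_0$ be the largest constant with verdict "in", or the smallest constant if there is none.
2. *Refine.* For $j=0,\dots,k-1$ and each node $z_i$, run the tests $(J_i,A_j+lt_j,t_j)$ for the integers $|l|\le q+6$. Let $l_i$ be the largest $l$ with verdict "in", or $-q-6$ if there is none. Let $A_{j+1}$ be the affine function with $A_{j+1}(z_i)=A_j(z_i)+l_it_j$ for all $i$.

The estimator $\tilde G_{m,w}$ is the union, over all cells, of the pyramids $\{0\}\cup\{x(z,y):z\in I,\ y\le A_k(z)\}$. It uses $O(w^{-d})$ linear functionals of the data.

*The tube estimator.* For the losses $\Delta_p$, $p\ge1$, over all convex bodies we need a second estimator. Let $\rho_*=\varepsilon^{2/(d+2\beta)}$, and let $t\in[\rho_*,1]$ be a power of 2. A *tube of width $t$* is a set

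$$T=[x_1,x_2]+(rt/8)B,\qquad x_1,x_2\in B\cap\frac{rt}{8\sqrt d}\,\mathbb Z^d .$$

Its *elongation* is $R(T)=1+|x_1-x_2|/t$. Let $\varphi_T$ be the uniform density on $[x_1,x_2]+(rt/16)B$, convolved with a fixed smooth probability density rescaled to $(rt/16)B$. Declare $T$ *full* if $\tilde\ell(\varphi_T)\ge a/2$, and *empty* otherwise.

For $P\in\mathcal G$, write $P(u,t)=\{x\in P:u'x\ge h_P(u)-t\}$ for its caps. A tube $T$ of width $t$ is *attached* to $P$ if $T\cup P(u,t)$ has diameter at most $100R(T)t$ for some $u\in S^{d-1}$. The body $P$ *fits at width $t$* if, among its attached tubes of that width, all those inside $P$ are declared full and all those disjoint from $P$ are declared empty.

Let $t_P\le2$ be the smallest power of 2, not below $\rho_*$, such that $P$ fits at all widths in $[t_P,1]$. The estimator $\tilde G_*$ is a minimizer of $t_P$ over $\mathcal G$, chosen as a function of the finitely many verdicts. Building an estimator from tests in this way goes back to Le Cam and Birgé; see [2].

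## 4. Accuracy of the estimators

*Main results.* Assumption 1 is in force, and $m\in[0,1]\cup\{\infty\}$. For $m=\infty$ we use the estimators designed for $m=1$. The first theorem requires no regularity of the boundary beyond convexity.

**Theorem 1.** *We have*
$$R_0(\mathcal F_m(\mathcal G))\asymp\rho_m(\varepsilon),\qquad R_p(\mathcal F_m(\mathcal G))\asymp\varepsilon^{2/(d+2\beta)}\quad(1\le p\le\infty).$$
*The first rate is attained by $\tilde G_{m,w}$ with $w^2\asymp\rho_m(\varepsilon)$, and the second by $\tilde G_*$.*

**Theorem 2.** *For $p=0$ and for $1\le p<\infty$, we have $R_p(\mathcal F_m(\mathcal G^\circ))\asymp\rho_m(\varepsilon)$. Moreover,*
$$R_\infty(\mathcal F_m(\mathcal G^\circ))\asymp\rho_m\big(\varepsilon\sqrt{\ln(1/\varepsilon)}\big).$$
*Each rate is attained by $\tilde G_{m,w}$ with $w^2$ of the order of that rate.*

**Theorem 3.** *For each loss and each class of bodies in Theorems 1 and 2, there is an estimator that does not depend on $m$ and attains the stated rate for all $m$ simultaneously.*

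*Examples.*

**Example 1** (Comparison with [10]). The mass condition of [10] holds with $\alpha=d$ on $\mathcal F_0(\mathcal G)$, and with $\alpha=(d+1)/2$ on $\mathcal F_0(\mathcal G^\circ)$. Take $d=\beta=2$ and the Hausdorff loss. Over all convex bodies, the exponent of $\varepsilon$ in [10] is $1/5$, and the optimal one is $1/3$. Over bodies without corners it is $4/15$. The optimal one rises from $4/11$ at $m=0$ to $1/2$ at $m=1$, and then stays there.

**Example 2** (Out-of-focus blur). Let the point spread function be uniform on a ball. Its Fourier transform has zeros, so it is excluded in [10]. Nevertheless, Assumption 1 holds with $\beta=(d+1)/2$; this is checked at the end of Section 6. In the plane, the rate in symmetric difference is $\varepsilon^{4/9}$ for bounded intensities and $\varepsilon^{4/7}$ for Lipschitz ones.

**Example 3** (Tomography). The Radon transform satisfies Assumption 1 with $\beta=(d-1)/2$ ([17], Theorem II.5.1). The planar case is thus critical. Over bodies without corners, the Hausdorff rate is exactly $\varepsilon^{4/5}$ for every fixed $m>0$, and it is $(\varepsilon\sqrt{\ln(1/\varepsilon)})^{4/5}$ for $m=0$.

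## 5. Discussion

1. Three lengths explain (1). Convexity allows a curved boundary to move by $\eta$ over a patch of width $w=\sqrt\eta$. An intensity of smoothness $m$ can compensate for the displaced mass within depth $H=\eta^{1/(1+m)}$. The boundary can also compensate for itself, by oscillating along the patch, and this acts like compensation at depth $w$. The smaller of $H$ and $w$ determines the rate, which is why smoothness saturates at $m=1$. For $\beta<1/2$ the information is concentrated at depth $\eta$, and compensation has no effect on the rate.

2. Near a vertex, the boundary can move by $\eta$ and compensate for itself within a ball of radius $O(\eta)$. This makes smoothness of $g$ useless for support function losses over $\mathcal G$. No logarithm appears there, because a convex body has few sharp vertices. Tubes that are more numerous are also longer, and hence easier to test. A similar calibration across scales underlies [6].

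3. The estimator $\tilde G_{m,w}$ is star-shaped but need not be convex. Replacing it by a nearly closest member of $\mathcal G$ preserves its rates. The upper bounds use the smoothness of $g$ only along rays from the origin.

4. We have not treated intensities that vanish at the boundary, which [10] also allows. We make no claim that $\tilde G_*$ can be computed efficiently.

## 6. Proofs

Fix the integer $n_0=\lceil\beta\rceil+1$.

**Proof of Lemma 1.** (i) It suffices to show that $\langle f,\Phi\rangle\ge3at/4$ in the first case and $\langle f,\Phi\rangle\le at/4$ in the second. Now $\langle f,\Phi\rangle$ is an average, over $s\in\mathcal S(t)$ and $z\in J$, of

$$F_s(z)=\int_{y\le\theta(z)}g(x(z,y))\,\psi\Big(\frac{y-A(z)}s\Big)dy .$$

For $s=t$, this is at least $at$ in the first case and is zero in the second.

Let $s\ge2t$. On the range of integration, $g$ varies by at most $M(8\sqrt d\,s)^m$. Also $s^{1+m}\le c_0\eta\le c_0t$. Hence, for some $g_*\ge a$,

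$$\Big|F_s(z)-g_*s\,\Psi\Big(\frac{\theta(z)-A(z)}s\Big)\Big|\le8\sqrt d\,Ms^{1+m}\int|\psi_1|\le\frac{at}4 .$$

The value of $\Psi$ here is at least $t/s$ in the first case and at most $0$ in the second. This proves (i).

(ii) For functions $\phi_s$ indexed by finitely many powers of 2,

$$\Big\|\sum_s\phi_s\Big\|_\beta^2\le C\sum_ss^{-2\beta}\big(\|\phi_s\|^2+s^{2n_0}\|\phi_s\|_{n_0}^2\big).\tag{4}$$

To see this, put $\lambda=(1+|\omega|^2)^{1/2}$ and apply the Cauchy–Schwarz inequality to $\lambda^\beta\sum_s\widehat\phi_s(\omega)$. The sum $\sum_s(s\lambda)^{2\beta}/\{1+(s\lambda)^{2n_0}\}$ is bounded uniformly in $\lambda$ because $0<\beta<n_0$.

Since $s\le w$ and $A$ has bounded slope, the derivatives of $\varphi_s$ of order $i\le n_0$ are bounded by $Cw^{-(d-1)}s^{-i}$. The support of $\varphi_s$ has volume at most $Cw^{d-1}s$. Probes in distinct cells have disjoint supports. So for any choice of signs, (4) gives

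$$\Big\|\sum_{i=1}^n\pm\Phi_i\Big\|_\beta^2\le\frac{Cn}{w^{d-1}S(t)^2}\sum_{s\in\mathcal S(t)}s^{2\beta-1}=\frac{Cn}{w^{d-1}S(t)} .$$

If all $n$ tests are faulty, then $\varepsilon Z(\sum\pm\Phi_i)\ge nat/4$ for some choice of signs. By (2), this has probability at most $2^n\exp\{-cnw^{d-1}t^2S(t)/\varepsilon^2\}$. It remains to check that

$$t^2S(t)\ge c(t/\eta)\mu^2(\eta).$$

For $\beta<1/2$, use $S(t)\ge t^{2\beta-1}$. For $\beta>1/2$, use that the largest element of $\mathcal S(t)$ is at least $c_0H/2$. For $\beta=1/2$, we have $S(t)\ge\max\{1,\log_2(c_0H/t)\}$, and therefore $1+\ln(H/\eta)\le CS(t)\,t/\eta$. □

The next lemma contains the geometry. Let $\delta_I=\min_A\|\theta-A\|_I$, the minimum being over affine functions.

**Lemma 2.** (i) *If $G\in\mathcal G$, then $\sum_Iw^{d-1}\delta_I\le C\eta$.*

(ii) *If $G\in\mathcal G^\circ$, then $\delta_I\le C\eta$ for all $I$. The outer unit normal $\nu(x)$ is unique and $(1/r)$-Lipschitz on $\partial G$, and*

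$$h_G(u)\ge u'x+\tfrac r2|u-\nu(x)|^2\qquad(x\in\partial G,\ u\in S^{d-1}).\tag{5}$$

**Proof.** (i) Let $A$ be a supporting affine function of $\theta$ at the center $z_0$ of $I$. Then $A-\theta$ is convex and nonnegative. The cell lies in the convex hull of the points $z_0\pm dwe_i$, so

$$\delta_I\le\sum_{i=1}^{d-1}\{2\theta(z_0)-\theta(z_0+dwe_i)-\theta(z_0-dwe_i)\}.$$

Sum the $i$th term along a row of cells in direction $e_i$. The sum telescopes to at most $2d$ first differences, each at most $dw/r$ in absolute value. There are $O(w^{-(d-2)})$ rows, so $\sum_I\delta_I\le Cw^{3-d}$.

(ii) The inscribed ball through $x$ forces the normal to be unique, and its center is $x-r\nu(x)$. This gives (5). Apply (5) to the pairs $(x_1,\nu(x_2))$ and $(x_2,\nu(x_1))$ and add. We obtain
$$r|\nu(x_1)-\nu(x_2)|^2\le(\nu(x_1)-\nu(x_2))'(x_1-x_2),$$
so $\nu$ is $(1/r)$-Lipschitz. The gradient of $\|\cdot\|_G$ on the ray through $x\in\partial G$ is $\nu(x)/\nu(x)'x$, and $\nu(x)'x\ge r$. Thus $\nabla\theta$ is Lipschitz on $[-1,1]^{d-1}$, and $\delta_I\le Cw^2$. □

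We now analyze the bisection. Let $e_I=\|\theta-A_k\|_I$ be the error in cell $I$.

For $0\le j<k$, call a test $(J_i,A,t_j)$ *relevant* if the node values of $A$ lie in $t_j\mathbb Z$ and $\|\theta-A\|_I\le(2q+6)t_j$. The relevant tests are nonrandom, and there are at most $C$ of them for each cell and each $j$. Let $X_I$ be the largest ratio $t_j/\eta$ for which a relevant test in $I$ with gap $t_j$ is faulty. Set $X_I=1$ if there is none.

**Lemma 3.** *If no scan test is faulty, then $e_I\le C(\delta_I+\eta X_I)$ for every cell.*

**Proof.** Every affine function $V$ satisfies

$$\|V\|_I\le4d\max_i|V(z_i)|,\qquad|V(z)-V(z_i)|\le\|V\|_I/q\quad(z\in J_i).\tag{6}$$

In particular, whatever the data, $\|A_{j+1}-A_j\|_I\le4d(q+6)t_j$. By induction, the node values of $A_j$ lie in $t_j\mathbb Z$.

We have $|\theta-\theta(z_0)|\le\Lambda w$ on $I$. By Lemma 1(i), the scan returns "in" for $A\le\theta(z_0)-(\Lambda+1)w$ and "out" for $A\ge\theta(z_0)+\Lambda w$. Hence $\|\theta-A_0\|_I\le(2\Lambda+2)w\le qt_0$.

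Let $j_*\le k$ be the first index with $t_{j_*}\le\max(\delta_I,\eta X_I)$. We claim that $\|\theta-A_j\|_I\le qt_j$ for all $j\le j_*$. Suppose that this holds for some $j<j_*$. Then $\delta_I<t_j$, and all tests run at step $j$ are relevant and not faulty.

Let $A^*$ be a best affine approximation of $\theta$ on $I$, so that $\|A^*-A_j\|_I\le(q+1)t_j$. Put $b_i=(\theta-A_j)(z_i)/t_j\in[-q,q]$. By (6), on $J_i$,

$$|\theta-A_j-b_it_j|\le2t_j+(q+1)t_j/q\le4t_j .$$

The verdict is therefore "in" for $l\le b_i-5$ and "out" for $l\ge b_i+4$. It follows that $|l_i-b_i|\le6$, and so $|A_{j+1}-A^*|\le7t_j$ at the nodes. Using (6) again,

$$\|\theta-A_{j+1}\|_I\le(28d+1)t_j\le qt_{j+1}.$$

This proves the claim. The steps from $j_*$ onward move the estimate by at most $Ct_{j_*}$ in total, so $e_I\le Ct_{j_*}$. □

**Lemma 4.** *Let $f\in\mathcal F_m(\mathcal G)$ and $\gamma\ge1$. Constants may depend on $\gamma$.*

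(i) *If $\eta\asymp\rho_m(\varepsilon)$, then with probability at least $1-C\varepsilon^5$ no scan test is faulty and $\sum_IX_I^\gamma\le CN$.*

(ii) *If $\eta\asymp\rho_m(\varepsilon\sqrt{\ln(1/\varepsilon)})$, then with probability at least $1-C\varepsilon^5$ no scan test is faulty and $\max_IX_I\le C$.*

**Proof.** In both cases $\varepsilon^C\le w\le\varepsilon^c$, and $\sigma\le C$ by (3). There are at most $CN/w$ scan tests. Each is faulty with probability at most $2e^{-c/w}$, by Lemma 1(ii). This settles the claims about the scan.

For $\lambda\in\{2,4,\dots,2^k\}$, let $n_\lambda$ be the number of cells with $X_I=\lambda$. Take a union bound over sets of $n$ cells and over one relevant test in each. Lemma 1(ii) gives

$$\mathbb P\{n_\lambda\ge n\}\le\binom NnC^ne^{-cn\lambda/\sigma^2}\le\big(C_1Nn^{-1}e^{-c\lambda/\sigma^2}\big)^n.\tag{7}$$

(i) Choose $C_2\ge1$ and $c_2>0$ so that $C_1e^{-c\lambda/\sigma^2}\le C_2\lambda^{-\gamma-1}e^{-1-c_2\lambda}$ for all $\lambda\ge1$. Take $n=\lceil C_2N\lambda^{-\gamma-1}\rceil$. Then (7) is at most $e^{-n-c_2\lambda}$. Since $\max(n,\lambda)\ge N^{1/(\gamma+2)}$, the sum of these probabilities over $\lambda$ is $O(\varepsilon^5)$. Outside these events, $n_\lambda\le C_2N\lambda^{-\gamma-1}$ for all $\lambda$, and hence $\sum_IX_I^\gamma\le CN$.

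(ii) Now $\sigma^2\le C/\ln(1/\varepsilon)$, by (3). Take $n=1$ in (7) and sum over $\lambda\ge\lambda_0$, where $\lambda_0$ is a sufficiently large constant. □

**Proof of the upper bounds for $\tilde G_{m,w}$.** Write $\tilde G=\tilde G_{m,w}$. We show, in each case, that

$$\mathbb P\{\Delta_p(\tilde G,G)>C\eta\}\le C\varepsilon^5.\tag{8}$$

This suffices, since the losses are bounded and $\eta\ge\varepsilon^2$. We work on the events of Lemma 4.

For $p=0$ and $G\in\mathcal G$, Lemmas 2(i), 3 and 4(i) give
$$\Delta_0(\tilde G,G)\le C\sum_Iw^{d-1}e_I\le C\eta.$$

For $p=\infty$ and $G\in\mathcal G^\circ$, Lemmas 2(ii), 3 and 4(ii) give $\Delta_\infty(\tilde G,G)\le C\max_Ie_I\le C\eta$.

Finally, let $1\le p<\infty$ and $G\in\mathcal G^\circ$. Let $\nu_I$ be the normal at $x(z_0,\theta(z_0))$, where $z_0$ is the center of $I$. We claim that for each $u\in S^{d-1}$ there is a cell $I$ with

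$$|h_{\tilde G}(u)-h_G(u)|\le Ce_I,\qquad|u-\nu_I|\le C(e_I+\eta)^{1/2}.\tag{9}$$

Suppose first that $h_{\tilde G}(u)\le h_G(u)$. Take $x\in\partial G$ with $\nu(x)=u$, and a cell whose cone contains $x$. A point of $\tilde G$ lies within $Ce_I$ of $x$, and $|u-\nu_I|\le Cw$.

Otherwise, take a support point of $\tilde G$ in direction $u$. It lies on the base of the pyramid of some cell $I$. The point $x\in\partial G$ on the same ray is within $Ce_I$ of it, so
$$h_G(u)<h_{\tilde G}(u)\le u'x+Ce_I\le h_G(u)+Ce_I.$$
By (5), $|u-\nu(x)|^2\le Ce_I$. Also $|\nu(x)-\nu_I|\le Cw$. This proves (9).

Integrating (9) over $u$, and applying Lemma 4(i) with $\gamma=p+(d-1)/2$, we obtain

$$\Delta_p^p(\tilde G,G)\le C\sum_I(e_I+\eta)^\gamma\le CN\eta^\gamma\le C\eta^p.\qquad\square$$

**Proof of the upper bound for $\tilde G_*$.** Since $\Delta_p\le\Delta_\infty$ for $p\ge1$, it is enough to treat $\Delta_\infty$ and $f\in\mathcal F_0(\mathcal G)$.

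*Step 1: at most $CR^{3d}$ tubes of width $t$ and elongation at most $R$ are attached to $G$.* Let $T$ be such a tube and $u$ the corresponding direction. Let $x_u$ be a support point of $G$ in direction $u$, and let $|v-u|\le1/(200R)$.

If $x\in G\setminus G(u,t)$, the segment $[x_u,x]$ contains a point $\bar x\in G(u,t)$ with $u'(\bar x-x_u)=-t$. Then
$$v'(\bar x-x_u)\le-t+100Rt\,|v-u|<0,$$
so $v'x<v'x_u$. Hence every support point of $G$ in direction $v$ lies in $G(u,t)$.

Fix a $1/(200R)$-net of $S^{d-1}$ with $O(R^{d-1})$ elements, and one support point for each element. Then $T$ lies within $100Rt$ of one of these points. Near each point there are $O(R^{2d})$ choices for the endpoints of $T$, and the count follows.

*Step 2: $\mathbb E\,t_G^2\le C\rho_*^2$.* The function $\varphi_T$ is a probability density supported in $T$. So $\langle f,\varphi_T\rangle\ge a$ if $T\subseteq G$, and $\langle f,\varphi_T\rangle=0$ if $T\cap G=\emptyset$. By Plancherel's theorem, $\|\varphi_T\|_\beta^2\le Ct^{-2\beta}/(R(T)t^d)$.

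Put $\lambda=(t/\rho_*)^{d+2\beta}\ge1$. In either of the two cases, the verdict on $T$ is wrong with probability at most $e^{-cR(T)\lambda}$. By Step 1, $G$ fails to fit at width $t$ with probability at most

$$C\sum_{R=1}^\infty(R+1)^{3d}e^{-cR\lambda}\le Ce^{-c\lambda/2}.$$

If $t_G>2\rho_*$, then $G$ fails to fit at width $t_G/2$. Summing over the widths proves the claim.

*Step 3: if $P,Q\in\mathcal G$ and $t\le\Delta_\infty(P,Q)<2t$, then $P$ and $Q$ cannot both fit at width $t$.* We may assume that $h_P(u)-h_Q(u)\in[t,2t)$ for some $u$. Let $x_u$ be a support point of $P$ in direction $u$. Let $\bar x$ be a point of $P(u,t/4)$ farthest from $x_u$, and put $b=|\bar x-x_u|$. By convexity,

$$P(u,s)\subseteq x_u+(4sb/t)B\qquad(s\ge t/4).\tag{10}$$

The set $V=(1-t/4)[x_u,\bar x]+(rt/4)B$ is contained in $P$. It is disjoint from $Q$, because $u'x\ge h_P(u)-3t/4>h_Q(u)$ on $V$. Rounding the endpoints of the segment to the grid moves each by at most $rt/16$. This produces a tube $T\subseteq V$ of width $t$ with $R(T)t\ge3b/4$.

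Every point of $Q(u,t)$ is within $2t$ of a point of $P$, and that point lies in $P(u,5t)$. By (10), the sets $T$, $P(u,t)$ and $Q(u,t)$ all lie within distance $20b+2t\le42R(T)t$ of $x_u$. Thus $T$ is attached to both bodies. It would have to be declared both full and empty, which proves the claim.

Both $G$ and $\tilde G_*$ fit at all widths in $[t_G,1]$, and their distance is at most 1. By Step 3, $\Delta_\infty(\tilde G_*,G)<t_G$. Step 2 completes the proof. □

We turn to the lower bounds. From now on, $x=(z,y)\in\mathbb R^{d-1}\times\mathbb R$ denotes *Cartesian* coordinates. The Kullback–Leibler divergence between the laws of the data under $f$ and $f+D$ is at most $\bar L^2\|D\|_{-\beta}^2/(2\varepsilon^2)$. By [19], Theorems 2.2, 2.12 and 2.5, the minimax risk is at least $c\rho$ in each of the following situations.

- (L1) Two images have divergence at most $C$, and their supports are at distance at least $\rho$.
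- (L2) Images $f_\tau$, $\tau\in\{0,1\}^N$, have divergence at most $C$ between neighbors, and their supports are at distance at least $\rho N^{-1}\sum_i|\tau_i-\tau_i'|$.
- (L3) Images $f_0,\dots,f_N$, $N\ge2$, have supports at mutual distance at least $\rho$, and each has divergence at most $(\ln N)/10$ from $f_0$.

To construct indistinguishable indicator functions we match their moments exactly. The topological device is familiar from the Hobby–Rice theorem [11]. Let $n_1$ be the number of monomials in $d$ variables of degree at most $n_0$.

**Lemma 5.** *Let $\Theta$ and $\chi_0,\dots,\chi_{n_1}$ be continuous functions on an open subset of $\mathbb R^{d-1}$, the $\chi_i$ having compact support. There is a unit vector $\zeta$ such that, with $v=\sum_i\zeta_i\chi_i$, the function*
$$\mathbf 1\{y\le\Theta(z)+v(z)\}-\mathbf 1\{y\le\Theta(z)-v(z)\}$$
*is orthogonal to all polynomials of degree at most $n_0$.*

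**Proof.** The $n_1$ moments form a continuous odd map from $S^{n_1}$ to $\mathbb R^{n_1}$. By the Borsuk–Ulam theorem, this map has a zero. □

**Proof of the lower bounds in Theorem 2, and for $p=0$ in Theorem 1.** It suffices to work in $\mathcal G^\circ$. Let $\eta$ be small and $w=\sqrt\eta$. Define $H$ and $\mu$ as in Section 3, using their values for $m=1$ when $m=\infty$.

*Step 1: the bodies.* Start from the ball $\frac34B$, whose upper boundary is $\theta_0(z)=(9/16-|z|^2)^{1/2}$. Choose $N\asymp w^{-(d-1)}$ disjoint cubes $I$ of side $w$ in $\{|z|\le1/4\}$. For $\tau\in\{0,1\}^N$, let $G_\tau$ have upper boundary $\theta_0+\sum_Iv_I^{\tau_I}$. The functions $v_I^0,v_I^1$, specified below, are smooth and compactly supported inside $I$. Their derivatives of order $i\le2$ are bounded by $Cc_1\eta w^{-i}$, where $c_1$ is a small constant. They also satisfy

$$\int|v_I^1-v_I^0|\ge c\eta w^{d-1}.\tag{11}$$

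For small $c_1$ and $\eta$, the principal curvatures of $\partial G_\tau$ lie in $[1,2]$, and $\frac12B\subseteq G_\tau\subseteq B$. By Blaschke's rolling theorem ([18], Section 3.2), a ball of radius $1/2$ rolls freely inside $G_\tau$. Hence $G_\tau\in\mathcal G^\circ$.

By (11), $\Delta_0(G_\tau,G_{\tau'})\ge c\eta N^{-1}\sum_I|\tau_I-\tau_I'|$. The same bound holds for $\Delta_1$, and hence for all $\Delta_p$. Indeed, each point of $G_\tau\setminus G_{\tau'}$ has the form $x_u+su$, where $x_u$ is the support point of $G_{\tau'}$ in direction $u$ and $0<s\le h_{G_\tau}(u)-h_{G_{\tau'}}(u)$. The radii of curvature are at most 1, so the map $(u,s)\mapsto x_u+su$ has bounded Jacobian. Thus $\Delta_0\le C\Delta_1$ on this family.

Moreover, $\Delta_\infty(G_\tau,G_{\tau'})\ge c\eta$ whenever $\tau\ne\tau'$. This is because the two boundaries have bounded slope over $\{|z|\le1/4\}$ and differ somewhere by $c\eta$.

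We next construct images $f_\tau=f_0+\sum_I\tau_ID_I$, with support $G_\tau$, such that

$$\|D_I\|_{-\beta}^2\le Cw^{d-1}\mu^2(\eta).\tag{12}$$

Put $\check D(z,\xi)=\int D(z,y)e^{i\xi y}\,dy$. In both constructions, $y\mapsto D_I(z,y)$ has $L_1$ norm at most $C\eta$ and total variation at most $C$. Consequently,

$$|\check D_I(z,\xi)|\le C\min(\eta,|\xi|^{-1}).\tag{13}$$

Splitting the range of integration at $|\xi|=1/H$ and $|\xi|=1/\eta$ gives

$$\int\frac{\min(\eta,|\xi|^{-1})^2}{(H^{-1}+|\xi|)^{2\beta}}\,d\xi\le C\Big(\eta^2H^{2\beta-1}+\eta^2\int_\eta^Hs^{2\beta-2}ds+\eta^{1+2\beta}\Big)\le C\mu^2(\eta).\tag{14}$$

*Step 2: compensation by the intensity, for $m\in[0,1]$.* Let $v_I^0=0$, and let $v_I^1=v$ be $c_1\eta$ times a fixed nonnegative bump rescaled to $I$. Choose $U_0,\dots,U_{n_0}\in C_c^\infty(-1,0)$ with $\int U_i(y)y^j\,dy=\mathbf 1\{i=j\}$ for $0\le j\le n_0$. Put $f_0=\mathbf 1_{G_0}$ and

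$$D_I=\mathbf 1\{\theta_0<y\le\theta_0+v\}-g_I,\qquad g_I=\sum_{i=0}^{n_0}\frac{(v/H)^{i+1}}{i+1}\,U_i\Big(\frac{y-\theta_0}H\Big).$$

Then $f_\tau=(1-\sum_I\tau_Ig_I)\mathbf 1_{G_\tau}$. Since $\eta=H^{1+m}$ and $H\le w$, we have $|g_I|\le Cc_1H^m$ and $|\nabla g_I|\le Cc_1H^{m-1}$. The $g_I$ have disjoint supports. So for small $c_1$, each $f_\tau$ belongs to $\mathcal F_m(\mathcal G^\circ)$.

By construction, $\int D_I(z,y)(y-\theta_0(z))^j\,dy=0$ for $0\le j\le n_0$. The support of $D_I(z,\cdot)$ has length at most $CH$. Taylor's formula therefore gives $|\check D_I|\le C\eta(H|\xi|)^{n_0+1}$. Plancherel's theorem in $z$ yields

$$\|D_I\|_{-\beta}^2\le C\int|\xi|^{-2\beta}\int_I|\check D_I(z,\xi)|^2\,dz\,d\xi .$$

Use the Taylor bound for $|\xi|\le1/H$, and (13) for $|\xi|>1/H$. Then (14) gives (12).

*Step 3: compensation by the boundary, for $m=\infty$.* Now $H=w$. Apply Lemma 5 with $\Theta=\theta_0$. For the $\chi_i$, take $c_1\eta$ times fixed bumps with disjoint supports, rescaled to $I$. Set $v_I^1=v$, $v_I^0=-v$ and $f_\tau=\mathbf 1_{G_\tau}$. Then (11) holds, since $\sum_i|\zeta_i|\ge1$.

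The function $D_I$ has vanishing moments up to order $n_0$, support of diameter at most $Cw$, and $L_1$ norm at most $C\eta w^{d-1}$. Hence
$$|\widehat D_I(\omega)|\le C\eta w^{d-1}(w|\omega|)^{n_0+1}.$$
The frequencies $|\omega|\le1/w$ thus contribute at most $Cw^{d-1}\eta^2w^{2\beta-1}\le Cw^{d-1}\mu^2(\eta)$ to $\|D_I\|_{-\beta}^2$. For the other frequencies, $|\omega|\ge(w^{-1}+|\omega_d|)/2$. Plancherel's theorem in $z$, followed by (13) and (14), completes the proof of (12).

*Step 4: conclusion.* Take $\eta=\rho_m(\varepsilon)$. By (3) and (12), neighboring images have bounded divergence. So (L2) gives the lower bound $c\rho_m(\varepsilon)$ for every $p$.

For $p=\infty$, take instead $\eta=\rho_m(\lambda\varepsilon\sqrt{\ln(1/\varepsilon)})$ with a small constant $\lambda$, and use the images $f_0$ and $f_0+D_I$. Their divergences from $f_0$ are at most $C\lambda^2\ln(1/\varepsilon)$, while $\ln N\ge c\ln(1/\varepsilon)$. Thus (L3) applies, and it gives the stated bound. □

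**Proof of the lower bound for $1\le p\le\infty$ in Theorem 1.** It suffices to treat $p=1$ and $m=\infty$. Let $G_*$ be the convex hull of $\frac12B$ and the point $x_*=(0,3/4)$. Near $x_*$, it coincides with the cone $\{y\le3/4-b|z|\}$, where $b=\sqrt5/2$.

Put $\Theta(z)=-b(1+|z|^2)/2$ for $|z|\le1$, and $\Theta(z)=-b|z|$ otherwise. Apply Lemma 5 to small smooth bumps with disjoint supports in $\{|z|<1\}$. We obtain a fixed $v\ne0$ such that $\Theta_\pm=\Theta\pm v$ are concave, and such that $D=\mathbf 1\{y\le\Theta_+\}-\mathbf 1\{y\le\Theta_-\}$ has vanishing moments up to order $n_0$.

For small $\rho$, the bodies

$$G_\pm=G_*\cap\{y\le3/4+\rho\,\Theta_\pm(z/\rho)\}$$

belong to $\mathcal G$, and $\mathbf 1_{G_+}(x)-\mathbf 1_{G_-}(x)=D((x-x_*)/\rho)$. Therefore

$$\|\mathbf 1_{G_+}-\mathbf 1_{G_-}\|_{-\beta}^2\le\rho^{d+2\beta}\int|\widehat D(\omega)|^2|\omega|^{-2\beta}d\omega=C\rho^{d+2\beta}.$$

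The integral is finite because of the vanishing moments.

For a unit vector $u=(\bar u,u_d)$ with $|\bar u|\le bu_d$, we have

$$h_{G_\pm}(u)=\tfrac34u_d+\rho\max_{|z|\le1}\{\bar u'z+u_d\Theta_\pm(z)\}.$$

The two maxima are continuous in $u$ and do not depend on $\rho$. They determine the concave, $b$-Lipschitz functions $\Theta_+\ne\Theta_-$, so they differ on a set of positive measure. Hence $\Delta_1(G_+,G_-)\ge c\rho$. Taking $\rho=\rho_*$ and applying (L1) completes the proofs of Theorems 1 and 2. □

**Proof of Theorem 3.** The estimator $\tilde G_*$ does not involve $m$. In the remaining cases we use Lepski's method [14]. Let $n=\lceil\ln(1/\varepsilon)\rceil$ and $m_i=i/n$ for $0\le i\le n$. Let $r_i$ be the rate for $m_i$, and let $\tilde G_i$ be the corresponding bisection estimator. The sequence $r_i$ is nonincreasing.

The constants in (8) are uniform in $m$. So there is a constant $C_*$ such that, if $f\in\mathcal F_m$, then with probability at least $1-Cn\varepsilon^5$,

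$$\Delta_p(\tilde G_i,G)\le C_*r_i\quad\text{for all }i\text{ with }m_i\le m.\tag{15}$$

Let $\hat\imath$ be the largest $i$ such that $\Delta_p(\tilde G_i,\tilde G_j)\le2C_*r_j$ for all $j\le i$. Let $i_*$ be the largest $i$ with $m_i\le m$. On the event (15), we have $\hat\imath\ge i_*$, and hence $\Delta_p(\tilde G_{\hat\imath},G)\le3C_*r_{i_*}$. By (1), changing $m$ by at most $1/n$ changes the rate by a bounded factor. The complement of (15) contributes $O(\varepsilon^2)$ to the risk, which is negligible. □

**Proof of the claim in Example 2.** The Fourier transform of the kernel is a constant multiple of $|\omega|^{-d/2}$ times a Bessel function of order $d/2$, evaluated at a multiple of $|\omega|$. Let $\beta=(d+1)/2$ and $V_0(\omega)=(1+|\omega|^2)^{-\beta/2}$. By the asymptotics of Bessel functions, $|\widehat K|\le CV_0$ everywhere. Also $|\widehat K|\ge cV_0$ on a set $E$ that occupies a fixed fraction of every cube of some fixed size.

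The Logvinenko–Sereda theorem ([13], Theorem 3) states that, for such a set, $\int_E|F|^2\ge c\int|F|^2$ whenever $F\in L_2$ has its Fourier transform supported in a fixed ball.

Take a nonzero $\chi\in C_c^\infty$ with $\widehat\chi\ge0$, and let $V=V_0*\widehat\chi$. Then $V\asymp V_0$, and the Fourier transform of $V$ has compact support. For $\varphi$ supported in $B$, apply the theorem to $F=V\widehat\varphi$. This gives
$$\|K\varphi\|^2\ge c\int_E|V\widehat\varphi|^2\ge c'\|\varphi\|_{-\beta}^2.$$
The reverse inequality follows from $|\widehat K|\le CV_0$. □
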